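# A short proof that drift and entropy are continuous in hyperbolic percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakamoto proved, using boundary theory, that the drift and asymptotic entropy of simple random walk on supercritical percolation clusters of a hyperbolic group are continuous in the percolation parameter. We give a short proof that uses no boundary. By the Varopoulos–Carne bound, the walk on *any* subgraph of a hyperbolic Cayley graph stays near a geodesic. Its finite-time drift and entropy are therefore almost additive, and their degree-weighted averages converge at a rate that is uniform over all invariant percolations. The proof also yields Hölder estimates.

## 1. Introduction

Let $\Gamma$ be a non-elementary hyperbolic group with identity $o$, and let $G$ be its Cayley graph for a finite symmetric generating set $S$. All distances $d$ and all geodesics are those of $G$, and $|x|=d(o,x)$.

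For a set $\omega$ of edges, let $\deg_\omega(x)=\#\{s\in S:\{x,xs\}\in\omega\}$. Write $P_x^\omega$ and $E_x^\omega$ for the law and expectation of simple random walk $(X_n)$ on $\omega$ started at $x$. At an isolated vertex the walk stays put.

Let $\mu_p$ be Bernoulli bond percolation, $p_c$ its critical probability, and $K$ the cluster of $o$. For $p>p_c$, the *drift* $\ell(p)>0$ and the *asymptotic entropy* $h(p)>0$ are the constants such that

$$
\frac{|x_n|}{n}\to\ell(p),\qquad -\frac1n\log P_o^\omega(X_n=x_n)\to h(p) \tag{1}
$$

for $\mu_p$-almost every $\omega$ with $|K|=\infty$ and $P_o^\omega$-almost every path $(x_n)$. That these constants exist and are positive is classical [BLS, LS]; see also [S1]. We take (1) as their definition, as does [S2].

**Theorem 1** (Sakamoto [S2]). *The functions $\ell$ and $h$ are continuous on $(p_c,1]$.*

### Previous work

The only earlier proof I know is that of [S2]. For the drift, it constructs stationary families of measures on the horofunction boundary and proves a Furstenberg formula. For the entropy, it proves uniqueness of the stationary family on the Gromov boundary and a Kaimanovich–Vershik formula, and then uses lower semicontinuity of relative entropy. It also needs convergence of the walk to the boundary, ray tracking, non-atomicity of harmonic measure, and continuity of $\theta(p)=\mu_p(|K|=\infty)$ [HP].

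In the parallel problem, one varies the step law of a walk with independent increments on $\Gamma$. There continuity is due to Erschler and Kaimanovich [EK]. For fixed finite support, Ledrappier [L] proved Lipschitz continuity and Gouëzel [G] proved analyticity.

### What is new

We replace all the tools of [S2] listed above by one finite-time estimate. Put

$$
L_n(\omega)=E_o^\omega|X_n|,\qquad H_n(\omega)=\text{the Shannon entropy of }X_n\text{ under }P_o^\omega .
$$

For a $\Gamma$-invariant probability measure $\mu$ on sets of edges, write

$$
\langle f\rangle_\mu=\int \deg_\omega(o)\,f(\omega)\,d\mu(\omega).
$$

Throughout, $\rho_n=\sqrt{n\log(2n)}$, and $C$ denotes constants that depend only on $(\Gamma,S)$.

**Theorem 2.** *Let $F$ be either $L$ or $H$. For every $\Gamma$-invariant $\mu$, the limit $\bar F(\mu)=\lim_n\langle F_n\rangle_\mu/n$ exists, and*

$$
0\le \frac{\langle F_n\rangle_\mu}{n}-\bar F(\mu)\le C\,\frac{\rho_n}{n}\qquad\text{for all }n\ge1 .
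$$

*In particular, $\bar L$ and $\bar H$ are weakly continuous functions of $\mu$.*

Theorem 2 appears to be new. It assumes no independence, ergodicity or positive speed. We prove it in Sections 2–4 and deduce Theorem 1 in Section 5. Section 6, which is not needed for Theorem 1, gives Hölder estimates.

Several ideas are borrowed. The passage from a deviation inequality to almost additivity follows Mathieu and Sisto [MS]. The comparison of a random path with a geodesic up to a logarithmic error appears in [Si]. Bounding conditional entropy by counting points near a geodesic is a finite-time form of Kaimanovich's ray and strip criteria [K].

For hyperbolic groups, deviation inequalities are usually derived from linear progress of the walk, which is hard to control uniformly in a random environment. The new observation is that the Varopoulos–Carne bound gives a weaker deviation inequality in *every* environment, and that this is enough.

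## 2. Two classical facts

Let $D=|S|\ge2$. A sphere of radius $r$ has at most $D^r$ points, and a ball of radius $r$ has at most $D^{r+1}$. We regard geodesics as sets of vertices.

**Thin polygons** (cf. [BH, Proposition III.H.1.6]). By hyperbolicity there is an integer $\delta$ such that each side of a geodesic triangle lies within distance $\delta$ of the union of the other two. Consequently:

> In a geodesic polygon with $k+1\ge3$ sides, each side lies within distance $\delta\lceil\log_2k\rceil$ of the union of the other $k$ sides.

Indeed, split those $k$ sides into two arcs of at most $\lceil k/2\rceil$ sides each. Join the ends of each arc by a geodesic, using the arc itself if it is a single side. Apply thinness to the resulting triangle, and induct.

**The Varopoulos–Carne bound** [V, C]. For all $\omega$, all $x,y\in\Gamma$ and all $k\ge1$,

$$
P_x^\omega(X_k=y)\le 2\sqrt D\,\exp\Big(-\frac{d(x,y)^2}{2k}\Big). \tag{2}
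$$

We recall Carne's proof. We may assume that $x$ is not isolated and that $y$ is in its cluster. The transition operator $P$ of this cluster is a self-adjoint contraction of $\ell^2(\deg_\omega)$. Let $T_j$ be the Chebyshev polynomials, and let $W_k$ be a sum of $k$ independent uniform signs. The identity $\cos^kt=\mathbb E\cos(W_kt)$ gives $P^k=\mathbb E\,T_{|W_k|}(P)$. The $(x,y)$ entry of $T_j(P)$ vanishes when $j<d(x,y)$, and it is always at most $\sqrt D$ because $\|T_j(P)\|\le1$. Thus $P^k(x,y)\le\sqrt D\,\mathbb P(|W_k|\ge d(x,y))$, and Hoeffding's inequality gives (2).

## 3. The walk stays near a geodesic

For each $y\in\Gamma$, fix a geodesic $[o,y]$.

**Lemma 3.** *For every set of edges $\omega$, every $x\in\Gamma$ and every $n\ge1$,*

$$
E_x^\omega\, d\big(x,[o,X_n]\big)\le C\rho_n .
$$

The idea is that if $[o,X_n]$ passes far from $x$, then the walk must have visited one particular small ball far from $x$. By (2), this is unlikely.

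*Proof.* Write $\Delta=d(x,[o,X_n])$, and note that $\Delta\le d(x,X_n)\le n$. Set

$$
R=\delta\lceil\log_2(n+1)\rceil,\qquad t=\lceil A\rho_n\rceil,
$$

where the constant $A\ge1$ is chosen below. If $|x|\le t+R$, then $\Delta\le|x|\le t+R$ and we are done. Otherwise, let $z$ be the point of $[o,x]$ at distance $t+R$ from $x$, and let $B$ be the closed ball of radius $R$ about $z$.

Every point of $B$ is at distance at least $t$ from $x$. By (2) and a union bound over times and points,

$$
P_x^\omega(\text{the walk visits }B\text{ by time }n)\le n\cdot D^{R+1}\cdot2\sqrt D\,(2n)^{-A^2/2}.
$$

Since $D^R$ is at most a fixed power of $2n$, we can choose $A=A(D,\delta)$ so that the right side is at most $1/n$ for all $n\ge1$.

Now consider the geodesic polygon whose sides are $[o,x]$, the $n$ steps of the walk, and $[o,X_n]$. By thinness, $B$ meets either $\{X_0,\dots,X_n\}$ or $[o,X_n]$. In the second case $\Delta\le t+2R$. Hence

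$$
E_x^\omega\Delta\le t+2R+n\cdot\frac1n\le C\rho_n.\qquad\blacksquare
$$

## 4. Proof of Theorem 2

**Step 1: almost additivity in a fixed environment.** We claim that for $F\in\{L,H\}$, every $\omega$ and all $m,n\ge1$,

$$
0\le F_m(\omega)+E_o^\omega F_n(X_m^{-1}\omega)-F_{m+n}(\omega)\le C\rho_n. \tag{3}
$$

Work under $P_o^\omega$. Let $w$ be a point of $[o,X_{m+n}]$ nearest to $X_m$, and put $\Delta=d(X_m,w)\le n$. By the Markov property at time $m$ and Lemma 3, we have $E_o^\omega\Delta\le C\rho_n$.

For $F=L$, the middle expression in (3) is the expectation of

$$
|X_m|+d(X_m,X_{m+n})-|X_{m+n}|.
$$

Since $|X_{m+n}|=|w|+d(w,X_{m+n})$, the triangle inequality places this quantity in $[0,2\Delta]$.

For $F=H$, the middle expression in (3) is

$$
H(X_m)+H(X_{m+n}\mid X_m)-H(X_{m+n})=H(X_m\mid X_{m+n})\ge0 .
$$

Since $d(w,X_{m+n})\le\Delta+n\le2n$, the point $w$ is among the last $2n+1$ points of $[o,X_{m+n}]$. So, given $X_{m+n}$ and $\Delta$, there are at most $(2n+1)D^\Delta$ possible values of $X_m$. Therefore

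$$
\begin{aligned}
H(X_m\mid X_{m+n})&\le H(\Delta)+H(X_m\mid X_{m+n},\Delta)\\
&\le\log(n+1)+\log(2n+1)+(\log D)\,E_o^\omega\Delta\;\le\; C\rho_n .
\end{aligned}
$$

This proves (3).

**Step 2: averaging.** We use the standard fact that the degree-weighted measure is stationary for the environment seen from the walker. For bounded measurable $f$, invariance of $\mu$ and symmetry of $S$ give

$$
\big\langle E_o^\omega f(X_1^{-1}\omega)\big\rangle_\mu
=\sum_{s\in S}\int\mathbf 1_{\{o,s\}\in\omega}\,f(s^{-1}\omega)\,d\mu
=\sum_{s\in S}\int\mathbf 1_{\{s^{-1},o\}\in\omega}\,f(\omega)\,d\mu
=\langle f\rangle_\mu .
$$

By the Markov property and induction,

$$
\big\langle E_o^\omega f(X_m^{-1}\omega)\big\rangle_\mu=\langle f\rangle_\mu\qquad\text{for all }m. \tag{4}
$$

Put $a_n=\langle F_n\rangle_\mu$. Averaging (3) and using (4) gives

$$
0\le a_m+a_n-a_{m+n}\le C\rho_n .
$$

By subadditivity, $\bar F(\mu)=\lim a_n/n$ exists. Summing over $m=n,2n,\dots,(k-1)n$ gives $0\le ka_n-a_{kn}\le Ck\rho_n$. Divide by $kn$ and let $k\to\infty$ to obtain the stated estimate.

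Finally, $\deg_\omega(o)F_n(\omega)$ depends on only finitely many edges, so $\langle F_n\rangle_\mu$ is weakly continuous in $\mu$. Thus $\bar F$ is a uniform limit of continuous functions. $\blacksquare$

## 5. Proof of Theorem 1

Write $\langle\cdot\rangle_p$ for $\langle\cdot\rangle_{\mu_p}$. For $p\in(p_c,1]$, put

$$
Z(p)=\langle\mathbf 1_{|K|=\infty}\rangle_p>0 .
$$

If $K$ is finite, then $L_n(\omega)$ and $H_n(\omega)$ are bounded in $n$. The two sequences in (1) always lie in $[0,1]$ and $[0,\log D]$ respectively, because each possible $n$-step path has probability at least $D^{-n}$. Bounded convergence therefore gives

$$
\bar L(\mu_p)=Z(p)\ell(p),\qquad \bar H(\mu_p)=Z(p)h(p). \tag{5}
$$

By Theorem 2, the functions $Z\ell$ and $Zh$ are continuous: they are uniform limits of the polynomials $\langle L_n\rangle_p/n$ and $\langle H_n\rangle_p/n$.

It remains to show that $Z$ is continuous. This follows from the continuity of $\theta$ [HP], but we can also prove it directly.

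First, $Z$ is the infimum over $r$ of the polynomials $\langle\mathbf 1\{K\text{ reaches distance }r\text{ from }o\}\rangle_p$. So $Z$ is upper semicontinuous.

Second, let $M_n(p)=\langle E_o^\omega|X_n|^2\rangle_p^{1/2}$, which is continuous in $p$. The bound $|X_{m+n}|\le|X_m|+d(X_m,X_{m+n})$, Minkowski's inequality and (4) give $M_{m+n}\le M_m+M_n$. By (1) and bounded convergence,

$$
\inf_n\frac{M_n}{n}=\lim_n\frac{M_n}{n}=\sqrt Z\,\ell>0,
\qquad\text{and hence}\qquad
Z=\sup_n\Big(\frac{n\,Z\ell}{M_n}\Big)^2 .
$$

Since $Z\ell$ is continuous, this is a supremum of continuous functions. So $Z$ is also lower semicontinuous.

Thus $Z$ is continuous and positive on $(p_c,1]$, and $\ell=(Z\ell)/Z$ and $h=(Zh)/Z$ are continuous there. $\blacksquare$

## 6. A by-product: Hölder continuity

**Corollary 4.** *Let $0<\alpha<1/3$. Then $h/\ell$ is locally $\alpha$-Hölder on $(p_c,1]$, and $\ell$ and $h$ are locally $\alpha$-Hölder on $(p_c,1)$.*

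For a visual metric with parameter $\varepsilon$, the harmonic measure of the cluster has Hausdorff dimension $h(p)/(\varepsilon\ell(p))$ [S1]. The corollary therefore strengthens the continuity of this dimension, proved in [S2].

*Proof.* Let $p_c<p<q\le1$ and $\eta=q-p$. Give the edges independent uniform labels $U=(U_e)$ in $[0,1]$, and put $\omega_r=\{e:U_e\le r\}$. Run the walks on $\omega_p$ and $\omega_q$ together from $o$ until they reach a vertex incident to an edge with label in $(p,q]$, and independently afterwards. Let $b(U)$ be the conditional probability, given $U$, that they reach such a vertex before time $n$.

Reveal a label only when the common walk first visits an endpoint of its edge. At most $Dn$ labels are revealed before time $n$, and each is uniform given the past. Hence $\mathbb E\,b\le Dn\eta$.

Given $U$, the two positions at time $n$ differ with probability at most $b$, and both lie in the ball of radius $n$ about $o$. Using Fano's inequality for the entropy, we get

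$$
|L_n(\omega_p)-L_n(\omega_q)|\le nb,\qquad |H_n(\omega_p)-H_n(\omega_q)|\le\log2+b\,(n+1)\log D .
$$

Also $0\le F_n\le Cn$ and $\mathbb E|\deg_{\omega_q}(o)-\deg_{\omega_p}(o)|=D\eta$. It follows that $|\langle F_n\rangle_p-\langle F_n\rangle_q|\le C(n^2\eta+1)$ for $F\in\{L,H\}$. Theorem 2 with $n=\lceil\eta^{-2/3}\rceil$ now gives

$$
|\bar F(\mu_p)-\bar F(\mu_q)|\le C\Big(n\eta+\frac{\rho_n}{n}\Big)\le C\eta^{1/3}\sqrt{\log(2/\eta)} .
$$

By (5), the positive functions $Z\ell$ and $Zh$ are $\alpha$-Hölder. Their ratio $h/\ell$ is therefore locally $\alpha$-Hölder.

For the last assertion only, we use the theorem of Hermon and Hutchcroft [HH] that $\theta$ is analytic on $(p_c,1)$ for every connected, locally finite, nonamenable transitive graph. Since

$$
0\le Z(q)-Z(p)\le D\big(\theta(q)-\theta(p)\big)+D\eta,
$$

the function $Z$ is locally Lipschitz on $(p_c,1)$. Dividing $Z\ell$ and $Zh$ by $Z$ finishes the proof. $\blacksquare$
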